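\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Bc}{\mathcal B}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[The tangent cone of a shifted semigroup ring]{On the Betti numbers of the tangent cone of a shifted numerical semigroup ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a numerical semigroup with minimal generators $a_1<\dots<a_r$, and let $K$ be a field. Herzog and Stamate proved that, once all generators are shifted by a large integer, the defining ideal of the semigroup ring is minimally generated by a standard basis, and the tangent cone is Cohen--Macaulay with the same Betti numbers as the ring. We give a short self-contained proof, based on choosing one monomial for each element of the semigroup.

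The argument applies to $K[H]$ as soon as $a_r>(a_r-a_1-1)^2$, and this bound is sharp. It also gives an explicit estimate for the Betti numbers in terms of $a_r-a_1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H\subset\NN$ be a {\em numerical semigroup}, by which we mean any additive submonoid, and let $a_1<\dots<a_r$ be its minimal generators. They need not be coprime. We write $H=\langle a_1,\dots,a_r\rangle$ and call $w=a_r-a_1$ the {\em width} of $H$. The {\em shifts} of $H$ are the semigroups $H_k=\langle a_1+k,\dots,a_r+k\rangle$ with $k\in\NN$.

Given a field $K$, the semigroup ring $K[H]=K[t^{a_1},\dots,t^{a_r}]$ is presented as $S/I_H$, where $S=K[x_1,\dots,x_r]$ and $x_i$ is sent to $t^{a_i}$. Its {\em tangent cone} is the ring $\gr_\mm K[H]=S/I_H^*$. Here $\mm=(t^{a_1},\dots,t^{a_r})$, and $I_H^*$ is generated by the lowest degree forms $f^*$ of the nonzero polynomials $f\in I_H$. A subset of $I_H$ whose lowest degree forms generate $I_H^*$ is a {\em standard basis}. We write $\beta_i(M)=\dim_K\Tor_i^S(M,K)$ for the Betti numbers of an $S$-module $M$.

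In general the tangent cone needs more equations than $K[H]$. J.~Herzog and D.~I.~Stamate \cite[Theorem 1.4]{HS} discovered that the difference disappears after a large shift. The purpose of this paper is to give a simpler proof of their result.

\medskip
\noindent
{\bf Theorem~\ref{thm:main}.}
{\it Let $H$ be a numerical semigroup of width $w$, and let $k\geq w^2$. Then some minimal system of generators of $I_{H_k}$ is a standard basis, $\beta_i(I_{H_k})=\beta_i(I_{H_k}^*)$ for all $i$, and $\gr_\mm K[H_k]$ is Cohen--Macaulay.}

\medskip
The proof in \cite{HS}, given for $k\gg0$, rests on two earlier theorems. One is T.~Vu's description of the inhomogeneous minimal binomial generators of $I_{H_k}$, see \cite[Corollary 3.7]{Vu}. The other is a criterion of Herzog \cite{He} for lifting a standard basis from a hyperplane section, which is applied in the completion. R.~Jafari and S.~Zarzuela \cite[Theorem 3.17, Corollary 6.5]{JZ} found a second proof. They replace Vu's theorem by a study of semigroups with homogeneous Ap\'ery set, and modify a system of generators until the same lifting criterion applies. R.~Conaway et al.\ \cite[Theorem 3.4]{Con} obtained Vu's description for $a_1+k>w^2$ by analyzing the connected components of factorization graphs. As Stamate notes in \cite[Section 4]{St}, the argument of \cite{HS} then works in that range.

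The proof below needs neither a description of the minimal generators nor a lifting criterion. For each $h\in H$ we choose a monomial $m_h$ of largest degree representing $t^h$, if possible a multiple of $x_1$. These monomials form a $K$-basis of the semigroup ring and of its tangent cone. From this basis one reads off that $x_1$ is regular on both rings and that they coincide modulo $x_1$. The only general facts used after that are Nakayama's lemma and the invariance of Betti numbers modulo a regular variable.

Several ingredients come from the papers just mentioned. The idea of comparing the two rings modulo $x_1$ is from \cite{HS}, and binomials having a longest factorization as one term are used in \cite[Section 3]{JZ}. The arithmetic property \eqref{eq:key} below is known for larger shifts from \cite{Vu}, \cite{JZ} and \cite{Con}, see \cite[Lemma 3.1, Remark 3.2]{OP}. We obtain it directly by measuring all generators from $a_r$. The pigeonhole argument involved is classical, and it enters \cite{Con} through \cite[Lemma 4.1]{BOP}.

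Section~\ref{sec:proof} contains the whole proof. The other two sections are complements. In Section~\ref{sec:bounds} we show that the Betti numbers are bounded in terms of the width, without the periodicity theorem of Vu that is used for this in \cite{HS}. The examples in Section~\ref{sec:examples} show that the hypothesis $a_r>(w-1)^2$, under which the proof works, is sharp for every $w\geq4$.

\section{Numerical semigroups with large generators}
\label{sec:proof}

Let $H$ be minimally generated by $a_1<\dots<a_r$ with $r\geq2$, and set $w=a_r-a_1$ and $I=I_H$. Besides its usual degree, a monomial $u=x_1^{c_1}\cdots x_r^{c_r}$ has a {\em weight} $\wt u=\sum c_ia_i$. Its image in $K[H]$ is $t^{\wt u}$. The ideal $I$ is graded by weight, while $I^*$ is graded by degree. We put
\[
\delta(u)=a_r\deg u-\wt u=\sum_{i=1}^r c_i(a_r-a_i)\geq0 .
\]
Thus $\delta(x_1)=w$, $\delta(x_r)=0$, and $1\leq\delta(x_i)\leq w-1$ for the other variables.

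\begin{Lemma}
\label{lemma:exchange}
If $u$ is a monomial with $\delta(u)>(w-1)^2$, then some monomial of the same degree and weight as $u$ is divisible by $x_1$.
\end{Lemma}

\begin{proof}
We may assume that $x_1\nmid u$. Since $\delta(u)>(w-1)^2$, the monomial $u$ is then divisible by a product $y_1\cdots y_w$ with all $y_j\in\{x_2,\dots,x_{r-1}\}$. Two of the $w+1$ numbers $\delta(y_1\cdots y_j)$, $0\leq j\leq w$, are congruent modulo $w$. Hence a nonempty subproduct $v$, of degree $p$ say, has $\delta(v)=qw$ for an integer $q$, and necessarily $0<q<p$. Replace the factor $v$ of $u$ by $x_1^qx_r^{p-q}$. This preserves the degree and $\delta$, hence also the weight.
\end{proof}

Recall that if $x_1$ is regular on a finitely generated $S$-module $M$, graded by degree or by weight, then a minimal free resolution of $M$ reduces modulo $x_1$ to a minimal free resolution of $M/x_1M$ over $\bar S=S/(x_1)$, see \cite[Proposition 1.1.5]{BH}. So the Betti numbers of $M$ over $S$ are those of $M/x_1M$ over $\bar S$.

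\begin{Theorem}
\label{thm:large}
Assume that $a_r>(w-1)^2$. Then some minimal system of generators of $I$ is a standard basis, $\beta_i(I)=\beta_i(I^*)$ for all $i$, and $\gr_\mm K[H]$ is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
For each $h\in H$ consider the monomials of largest degree among those of weight $h$. Let $m_h$ be one of them, chosen divisible by $x_1$ if possible. Then for every monomial $u$,
\begin{equation}
\label{eq:key}
\wt u=h \ \text{ and } \ \deg u<\deg m_h \quad\Longrightarrow\quad x_1\mid m_h .
\end{equation}
Indeed, in this situation $\delta(m_h)\geq\delta(u)+a_r>(w-1)^2$, so Lemma~\ref{lemma:exchange} applies to $m_h$.

The ideal $\mm^d$ is spanned by the $t^h$ with $\deg m_h\geq d$. Therefore the $m_h$ give a $K$-basis both of $S/I=K[H]$ and of $S/I^*=\bigoplus_d\mm^d/\mm^{d+1}$. Let $\Bc\subset I$ be the set of nonzero binomials $u-m_{\wt u}$, where $u$ is a monomial. For such a binomial $f$, either $f^*=f$, or $\deg u<\deg m_{\wt u}$ and $f^*=u$. Thus the $m_h$ already span $S$ modulo $(\Bc)$, and also modulo $(f^*: f\in\Bc)$. It follows that
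\[
I=(\Bc)\quad\text{and}\quad I^*=(f^*: f\in\Bc).
\]
By \eqref{eq:key} we have $f\equiv f^*\pmod{x_1}$ for all $f\in\Bc$, and so
\begin{equation}
\label{eq:same}
(I,x_1)=(I^*,x_1).
\end{equation}

Next, $\deg x_1m_h=\deg m_{h+a_1}$ for all $h\in H$. Otherwise \eqref{eq:key} would show that $m_{h+a_1}/x_1$ is a monomial of weight $h$ and of larger degree than $m_h$. Hence $x_1m_h-m_{h+a_1}$ lies in $I^*$ as well as in $I$. In both $S/I$ and $S/I^*$, multiplication by $x_1$ therefore maps our basis injectively into itself. So $x_1$ is regular on both rings.

By \eqref{eq:same}, the two rings have the same reduction modulo $x_1$, namely the Artinian ring $K[H]/(t^{a_1})$. Consequently they are Cohen--Macaulay and have the same Betti numbers.

Finally, the elements of $\Bc$ are homogeneous for the weight, so $\Bc$ contains a minimal system of generators $f_1,\dots,f_n$ of $I$. The ideal $J=(f_1^*,\dots,f_n^*)\subset I^*$ satisfies $(J,x_1)=(I,x_1)=(I^*,x_1)$. Since $x_1$ is regular on $S/I^*$, this gives $I^*=J+x_1I^*$. Hence $I^*=J$ by the graded Nakayama lemma.
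\end{proof}

The theorem of Herzog and Stamate is a special case.

\begin{Theorem}
\label{thm:main}
Let $H$ be a numerical semigroup of width $w$, and let $k\geq w^2$. Then some minimal system of generators of $I_{H_k}$ is a standard basis, $\beta_i(I_{H_k})=\beta_i(I_{H_k}^*)$ for all $i$, and $\gr_\mm K[H_k]$ is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
If $H$ has fewer than two minimal generators, then $I_{H_k}=0$ and there is nothing to prove. Otherwise $w\geq1$. Since $2(a_1+k)>a_r+k$, the numbers $a_i+k$ generate $H_k$ minimally. So $H_k$ has width $w$, and its largest generator is $a_r+k>(w-1)^2$. Now apply Theorem~\ref{thm:large} to $H_k$.
\end{proof}

If one only wants the result for $k\gg0$, even the pigeonhole argument can be dropped. A monomial $u$ with $x_1\nmid u$ and $\delta(u)>rw^2$ is divisible by some $x_i^w$ with $1<i<r$, and one may take $v=x_i^w$ in the proof of Lemma~\ref{lemma:exchange}.

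\section{Explicit bounds for $\beta_i(K[H])$}
\label{sec:bounds}

We keep the notation of Section~\ref{sec:proof}, with no assumption on the size of $a_r$. G.~Caviglia, A.~Moscariello and A.~Sammartano \cite[Theorem 1.4]{CMS} proved that $\beta_i(K[H])\leq(3e)^{\sqrt{2w}}\binom{w}{i}$. They pass from $K[H]/(t^{a_1})$ to a lexsegment ideal and then compare with Koszul complexes. Lemma~\ref{lemma:exchange} allows such a comparison for $K[H]/(t^{a_1})$ itself. As $r-1\leq w$, the exponential factor is thereby replaced by a quadratic one.

\begin{Proposition}
\label{prop:bound}
One has $\beta_i(K[H])\leq\bigl((w-1)^2+1\bigr)\binom{r-1}{i}$ for all $i$.
\end{Proposition}

\begin{proof}
We have to bound the Betti numbers over $\bar S$ of the finite length module $M=S/(I,x_1)$. Let $M_j\subset M$ be the $K$-span of the classes of the monomials $u$ with $\delta(u)\geq j$. These are submodules, $M_0=M$, and $M_j=0$ for $j>(w-1)^2$ by Lemma~\ref{lemma:exchange}.

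Suppose that $M_j\neq M_{j+1}$, and let $v$ be a monomial of least degree with $\delta(v)=j$. Any monomial $u$ with $\delta(u)=j$ has the same weight as $vx_r^{\deg u-\deg v}$. Hence $v$ generates $M_j/M_{j+1}$. This module has finite length and is annihilated by $x_2,\dots,x_{r-1}$, so it is isomorphic to $\bar S/(x_2,\dots,x_{r-1},x_r^c)$ for some $c\geq1$. It is thus resolved by a Koszul complex, with Betti numbers $\binom{r-1}{i}$. The claim follows because Betti numbers are subadditive on short exact sequences.
\end{proof}

In particular, $I$ is generated by at most $w^3$ elements. The bound conjectured in \cite[Conjecture 2.1]{HS}, which we do not reach, is $\binom{w+1}{2}$. For tangent cones we recover \cite[Corollary 1.6]{HS}.

\begin{Corollary}
The Betti numbers of $I_H^*$ are bounded on any family of numerical semigroups of bounded width.
\end{Corollary}

\begin{proof}
It is enough to treat a fixed width $w\geq1$. Only finitely many semigroups have $a_r\leq(w-1)^2$. For all the others, combine Theorem~\ref{thm:large} and Proposition~\ref{prop:bound}.
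\end{proof}

\section{Examples}
\label{sec:examples}

We show that Theorem~\ref{thm:large} may fail when $a_r=(w-1)^2$. Let $w\geq4$, put $c=w-1$, and consider
\[
H=\langle c^2-c-1,\ c^2-c,\ c^2\rangle .
\]
The first member of this family is $\langle5,6,9\rangle$. Since $2a_1>a_3$, the three generators are minimal. The width is $w$, and $a_3=(w-1)^2$. We claim that $I=I_H\subset K[x,y,z]$ is generated by two elements, while $I^*$ needs at least three.

The binomials
\[
f=z^{c-1}-y^c,\qquad g=yz^{c-2}-x^c,\qquad p=y^{c+1}-x^cz
\]
belong to $I$. The ring $S/(f,g,x)$ is spanned by the $y^iz^j$ with $i<c$, and in this ring $yz^{c-2}=0$ and $z^{2c-3}=y^cz^{c-2}=0$. Its length is therefore at most
\[
(2c-3)+(c-1)(c-2)=a_1 .
\]
On the other hand, $S/(I,x)=K[H]/(t^{a_1})$ has length $a_1$, because $H$ meets every residue class modulo $a_1$. Hence $(f,g,x)=(I,x)$. As $x$ is regular on $S/I$, Nakayama's lemma gives $I=(f,g)$.

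It follows that $I^*$ contains no nonzero form of degree less than $c-1$. The linearly independent forms $f^*=z^{c-1}$ and $g^*=yz^{c-2}$ are therefore part of a minimal system of generators of $I^*$. Both are divisible by $z$, whereas $p=p^*\in I^*$ is not. This proves the claim. In particular $\beta_0(I)<\beta_0(I^*)$, and no minimal system of generators of $I$ is a standard basis.

\end{document}
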